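\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, latexsym, amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\inv}{^{-1}}
\newcommand{\sbst}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\w}{\omega}
\newcommand{\Impl}{\Rightarrow}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\seq}[1]{\{#1\}_{n\in\N}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[A subsequential function space]{A subsequential function space where the Fr\'echet-Urysohn property fails}
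\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A topological space is subsequential if it is a subspace of a sequential
space. This property lies between the Fr\'echet-Urysohn property and its
weakenings due to Pytkeev and Reznichenko. By a theorem of Gerlits and Pytkeev,
every sequential function space $C_p(X)$ is Fr\'echet-Urysohn.
Arhangel'ski\u{\i} asked:
\begin{quote}
If $C_p(X)$ is subsequential, must it have the Fr\'echet-Urysohn property?
\end{quote}
We show that this problem is independent of ZFC. Assuming $\fp=\fc$
(a consequence of the Continuum Hypothesis, and of Martin's Axiom),
we construct a set of reals $X$ such that $C_p(X)$ is not Fr\'echet-Urysohn,
but is a dense subspace of a Tychonoff sequential space.
Under Borel's Conjecture there is no such example.
\end{abstract}

\maketitle

\section{Introduction}

Convergent sequences may determine a topology in several ways.
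A space is \emph{Fr\'echet-Urysohn} if every point in the closure of a set
is the limit of a sequence from that set. It is \emph{sequential} if
every sequentially closed set is closed, and \emph{subsequential} if it is a
subspace of a sequential space.
Two weaker properties were studied by Malykhin and Tironi \cite{MaTi}.
Each of them makes a demand on every set $A$ and every point $y\in\cl{A}\sm A$:
\begin{quote}
\emph{The Pytkeev property:} There are infinite sets $A_n\sbst A$, $n\in\N$,
such that every neighborhood of $y$ contains one of them.

\emph{The Reznichenko property:} There are pairwise disjoint finite sets
$F_n\sbst A$, $n\in\N$, such that every neighborhood of $y$ meets almost all of them.
\end{quote}
(``Almost all'' always means all but finitely many.)
For Hausdorff spaces,
\begin{equation}\label{chain}
\begin{split}
\text{Fr\'echet-Urysohn} &\Impl \text{sequential}\Impl\text{subsequential}\\
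&\Impl\text{Pytkeev}\Impl\text{Reznichenko}.
\end{split}
\end{equation}

Let $X$ be a Tychonoff space, and let $C_p(X)\sbst\R^X$ be its space of
continuous real functions, with the pointwise topology.
Which of these implications can be reversed for spaces of this form?
The first one can, by the classical theorem of Gerlits \cite{Ger} and Pytkeev \cite{Pyt}.
The last one cannot: $C_p([0,1])$ has the Reznichenko property but not the Pytkeev
property (see \cite{Mal, Sak03}).
Sakai \cite{Sak03} translated these two properties into covering properties of $X$.
The least size of a set of reals for which the Reznichenko property fails is the
unbounding number $\fb$, by a theorem of Tsaban \cite{Tsa}. For the Pytkeev property,
Simon and Tsaban \cite{SiTs} proved that it is the pseudo-intersection number $\fp$.

The work closest to ours is that of Bardyla, \v{S}upina, and Zdomskyy \cite{BSZ}.
Assuming $\fp=\fc$, they constructed a set of reals with the Gerlits-Nagy
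property $\delta$ which is not a $\gamma$-set (the definitions are given below).
Its function space has the Pytkeev property and is not Fr\'echet-Urysohn.
Their results also imply that, under the Continuum Hypothesis,
the third implication in \eqref{chain} cannot be reversed.
This leaves the second implication, and the following problem, which goes back to
Arhangel'ski\u{\i} \cite{Arh98} (see also \cite{Sak03, SakSurvey}).

\begin{prob}\label{arh}
Assume that $C_p(X)$ is a subspace of a sequential space.
Must $C_p(X)$ be Fr\'echet-Urysohn?
\end{prob}

We settle this problem. Recall that \emph{Borel's Conjecture}, proved consistent by
Laver \cite{Laver}, asserts that all sets of reals of strong measure zero are countable.

\begin{thm}\label{main}
\mbox{}
\begin{enumerate}
\item Assume that $\fp=\fc$. There is a set of reals $X$ such that $C_p(X)$
is not Fr\'echet-Urysohn, and is a dense subspace of a Lindel\"of Tychonoff sequential space.
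\item Assume Borel's Conjecture. If $C_p(X)$ is a subspace of a sequential space,
then it is Fr\'echet-Urysohn.
\end{enumerate}
\end{thm}

No separation axiom is imposed on the sequential space in (2).
Thus Problem \ref{arh} is independent of ZFC, whether or not the sequential space
is required to be Hausdorff, regular, or Tychonoff.

Item (2) is essentially known (cf.\ \cite{Sak03, SakSurvey, SiTs}), and the new result is (1).
To prove it we must attach limits to many divergent sequences in $C_p(X)$, and
keep the resulting space regular. The construction of \cite{BSZ} provides sequences
of functions that converge at part of the points of $X$, but a single point may be an exception
for infinitely many of these sequences. We construct $X$ so that
each point is an exception for only finitely many of the sequences that we use.
This is what yields regularity.

\section{A solution of Arhangel'ski\u{\i}'s problem}

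A family $\cU$ of subsets of $X$ is an \emph{$\w$-cover} if every finite subset of $X$
lies in a single member of $\cU$. It will be convenient to allow $X\in\cU$.
For a sequence of sets, $\liminf_k U_k$ is the set of points that belong to almost all $U_k$.
Let $L(\cU)$ be the closure of $\cU$ under the operation $\liminf$.
Following Gerlits and Nagy \cite{GN}, $X$ is a \emph{$\gamma$-space} if every
open $\w$-cover $\cU$ contains a sequence with $\liminf_kU_k=X$, and a
\emph{$\delta$-space} if $X\in L(\cU)$ for every open $\w$-cover $\cU$.
We will use three results from \cite{GN}:
\begin{itemize}
\item $C_p(X)$ is Fr\'echet-Urysohn if, and only if, $X$ is a $\gamma$-space.
\item $C_p(X)$ has countable tightness if, and only if, every open $\w$-cover of $X$ contains
a countable $\w$-cover.
\item Every $\delta$-space of real numbers has strong measure zero.
\end{itemize}
Any fewer than $\fb$ functions from $\N$ to $\N$ are eventually dominated by a single function.
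If all finite intersections from a family of fewer than $\fp$ subsets of a countable set
are infinite, then this family has a \emph{pseudo-intersection}, that is, an infinite set
almost contained in each of its members. See \cite{Blass} for these cardinals.

We begin with the easy direction, which also shows where to look for an example.

\begin{prop}\label{delta}
If $C_p(X)$ is a subspace of a sequential space, then $X$ is a $\delta$-space.
\end{prop}
\begin{proof}
Let $Z$ be the sequential space, and let $\cU$ be an open $\w$-cover of $X$.
For each $x\in X$ fix an open set $O_x\sbst Z$ with
$O_x\cap C_p(X)=\{f : |f(x)|<1\}$. For $z\in Z$, put $T(z)=\{x : z\in O_x\}$.
If $z_k$ converges to $z$, then $T(z)\sbst\liminf_kT(z_k)$. Hence the set
$$A=\{z\in Z : T(z)\text{ is contained in a member of }L(\cU)\}$$
is sequentially closed, and therefore closed.
Given a finite set $F\sbst X$, take $U\in\cU$ with $F\sbst U$, and a continuous function
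that equals $0$ on $F$ and $1$ outside $U$. This function is in $A$.
It follows that the zero function is in $\cl{A}=A$. As $T(0)=X$, we have $X\in L(\cU)$.
\end{proof}

\begin{cor}\label{positive}
Let $C_p(X)$ be a subspace of a sequential space. If Borel's Conjecture holds, or if $|X|<\fb$,
then $C_p(X)$ is Fr\'echet-Urysohn.
\end{cor}
\begin{proof}
Assume Borel's Conjecture. If $M$ is a continuous Tychonoff image of $X$, then $C_p(M)$ embeds in
$C_p(X)$, and thus $M$ is a $\delta$-space. Hence all continuous images of $X$ in $\R$ are countable.
Since $C_p(X)$ is homogeneous and has countable tightness, it suffices to consider a countable
set $A\sbst C_p(X)$ with $0\in\cl{A}$. Let $M$ be the image of $X$ under the evaluation map into $\R^A$.
All projections of $M$ are countable. Thus $M$ is zero-dimensional and embeds in $\R$, so that $M$ is countable.
The set $A\cup\{0\}$ lies in the natural copy of the metrizable space $C_p(M)$ inside $C_p(X)$,
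and therefore some sequence from $A$ converges to $0$.

Assume now that $|X|<\fb$, and let $\cU$ be an open $\w$-cover of $X$.
Suppose that $V_n\sbst\liminf_kU_{n,k}$ for all $n$, where $U_{n,k}\in\cU$.
For each $x\in X$, choose $h_x\colon\N\to\N$ such that $x\in U_{n,k}$ whenever $x\in V_n$ and $k\ge h_x(n)$.
If $h$ eventually dominates all functions $h_x$, then $\liminf_nV_n\sbst\liminf_nU_{n,h(n)}$.
By induction, every member of $L(\cU)$ is contained in the $\liminf$ of a sequence from $\cU$.
By Proposition \ref{delta}, $X$ is a $\gamma$-space.
\end{proof}

For the other direction we need a property stronger than $\delta$.

\begin{defn}\label{nearly}
A separable metrizable space $X$ is \emph{nearly $\gamma$} if there are a countable dense set $Q\sbst X$
and sets $E_\alpha\sbst X\sm Q$, $\alpha<\fc$, such that:
\begin{enumerate}
\item Each point of $X$ belongs to only finitely many of the sets $E_\alpha$.
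\item For each sequence $\seq{\cU_n}$ of open $\w$-covers of $X$, there are $\fc$ many $\alpha$
for which one can choose $n_0<n_1<\dots$ and $U_k\in\cU_{n_k}$ with
$X\sm E_\alpha\sbst\liminf_kU_k$.
\end{enumerate}
\end{defn}

As $X$ is second countable, it suffices to verify (2) for countable covers.

\begin{lem}\label{functions}
Let $X$, $Q$, and $E_\alpha$ be as in Definition \ref{nearly}. Let $B\sbst C_p(X)$ and $g\in\cl{B}\sm B$.
Then, for $\fc$ many $\alpha$, there is a one-to-one sequence in $B$ converging to $g$ at every point of $X\sm E_\alpha$.
\end{lem}
\begin{proof}
Apply (2) to the open $\w$-covers
$$\cU_n=\bigl\{\{x\in X : |f(x)-g(x)|<2^{-n}\} : f\in B\bigr\}.$$
For $\fc$ many $\alpha$, we obtain a sequence in $B$ that converges to $g$ on $X\sm E_\alpha$, and
in particular on $Q$. Each member of $B$ differs from $g$ at some point of $Q$, and therefore
occurs only finitely often in this sequence. Pass to a one-to-one subsequence.
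\end{proof}

The next theorem is proved in ZFC. We attach limits to an almost disjoint family of sequences,
as is done in the spaces of Arens and of Isbell and Mr\'owka.
The new points form divergent sequences of their own, and so the construction is recursive.

\begin{thm}\label{embed}
If $X$ is nearly $\gamma$, then $C_p(X)$ is a dense subspace of a Lindel\"of Tychonoff sequential space.
\end{thm}
\begin{proof}
Let $Y=C_p(X)$, and fix $Q$ and $E_\alpha$, $\alpha<\fc$, as in Definition \ref{nearly}.
The space $Y$ has a countable network, so it is Lindel\"of and has countable tightness. Also, $|Y|\le\fc$.

\step{The points.}
Take distinct objects $p_j$, $j<\fc$, not in $Y$. We will define a set $J\sbst\fc$, the set
$$Z=Y\cup\{p_j : j\in J\},$$
and a map $c\colon Z\to Y$ which is the identity on $Y$. We call $c(z)$ the \emph{center} of $z$.

List as $(A_j,g_j)$, $j<\fc$, all pairs consisting of a countable subset of $Y\cup\{p_j:j<\fc\}$ and an element of $Y$,
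so that each pair occurs $\fc$ times. At step $j$, put $j$ into $J$ if the following three conditions hold:
\begin{itemize}
\item $A_j\sbst Y\cup\{p_i : i\in J,\ i<j\}$;
\item $g_j\in\cl{c[A_j]}\sm c[A_j]$, the closure being taken in $Y$;
\item no sequence from $c[A_j]$ converges to $g_j$ in $Y$.
\end{itemize}
In this case set $c(p_j)=g_j$, and choose an ordinal $\alpha(j)<\fc$, a one-to-one sequence $(z^j_k)_{k\in\N}$ in $A_j$,
a point $x_j\in X$, and $\varepsilon_j>0$, such that:
\begin{enumerate}
\item[(a)] $\alpha(j)\neq\alpha(i)$ and $x_i\notin E_{\alpha(j)}$, for all $i<j$ in $J$;
\item[(b)] $\lim_kc(z^j_k)(x)=g_j(x)$ for all $x\in X\sm E_{\alpha(j)}$;
\item[(c)] $|c(z^j_k)(x_j)-g_j(x_j)|>\varepsilon_j$ for all $k$.
\end{enumerate}
This is possible. Condition (a) excludes fewer than $\fc$ ordinals, so Lemma \ref{functions} gives (a) and (b).
The centers do not converge to $g_j$ in $Y$, and thus we get (c) by passing to a subsequence.
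By (b) and (c), $x_j\in E_{\alpha(j)}$.

Let $S_j=\{z^j_k : k\in\N\}$. These sets are pairwise almost disjoint. Indeed, assume that $i<j$ and
$S_i\cap S_j$ is infinite. Then $g_i$ and $g_j$ agree on $Q$ by (b), and hence $g_i=g_j$.
By (a) and (b), the centers of the common terms converge at $x_i$ to $g_i(x_i)$. This contradicts (c) for $i$.

\step{The topology.}
Declare a set $O\sbst Z$ open if:
\begin{enumerate}
\item[(O1)] For each $g\in O\cap Y$ there is an open subset $U$ of $Y$ such that $g\in U\sbst O$ and $c\inv[U]\sm O$ is finite.
\item[(O2)] For each $p_j\in O$, the set $S_j\sm O$ is finite.
\end{enumerate}
This defines a $T_1$ topology. The following facts are immediate from the definition.
\begin{enumerate}
\item[(i)] The sequence $(z^j_k)_k$ converges to $p_j$. If $O$ is open and contains almost all of $S_j$, then $O\cup\{p_j\}$ is open.
\item[(ii)] A one-to-one sequence in $Z$ whose centers converge in $Y$ to $g$ converges to $g$.
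\end{enumerate}
For $x\in X$, define $e_x\colon Z\to\R$ by $e_x(z)=c(z)(x)$, and let
$$P_x=\{p_j : j\in J,\ x\in E_{\alpha(j)}\}.$$
The set $P_x$ is \emph{finite}, because the ordinals $\alpha(j)$ are distinct. It is empty when $x\in Q$.
\begin{enumerate}
\item[(iii)] The function $e_x$ is continuous on the open set $Z\sm P_x$.
\end{enumerate}
Indeed, let $W\sbst\R$ be open. The set $e_x\inv[W]\sm P_x$ satisfies (O1) with $U=\{f\in Y : f(x)\in W\}$,
and satisfies (O2) by (b).

By (iii) and (O1), the topology that $Y$ inherits from $Z$ is the pointwise one.
By (i) and induction on $j$, $Y$ is dense in $Z$.
Given an open cover of $Z$, countably many of the sets $U$ provided for its members by (O1) cover $Y$.
The corresponding members of the cover omit only countably many points of $Z$. Thus $Z$ is Lindel\"of.

\step{$Z$ is sequential.}
Let $A\sbst Z$ be sequentially closed. By (i), $Z\sm A$ satisfies (O2).
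To verify (O1), let $g\in Y\sm A$. By (ii), the set $A\cap c\inv[\{g\}]$ is finite.
Let $A'=A\sm c\inv[\{g\}]$. We claim that $g$ is not in the closure of $c[A']$ in $Y$.

Otherwise, there is a countable set $A''\sbst A'$ with $g\in\cl{c[A'']}\sm c[A'']$.
By (ii), no sequence from $c[A'']$ converges to $g$. As $\fc$ has uncountable cofinality,
there are infinitely many $j\in J$ with $(A_j,g_j)=(A'',g)$. For each of them $S_j\sbst A$, and hence
$p_j\in A\cap c\inv[\{g\}]$. But this set is finite, a contradiction.

Take an open neighborhood $U$ of $g$ in $Y$ disjoint from $c[A']$.
Then $U\cap A=\emptyset$ and $c\inv[U]\cap A$ is finite, as required.

\step{Each $g\in Y$ and each $p_j$ have disjoint neighborhoods.}
There are $x\in X$ and $\eta>0$ such that $|e_x(z^j_k)-g(x)|>\eta$ for almost all $k$.
For $g=g_j$ this is (c). For $g\neq g_j$, take $x\in Q$ with $g(x)\neq g_j(x)$ and use (b).
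By (i) and (iii), the disjoint sets
\begin{gather*}
\{z\in Z\sm P_x : |e_x(z)-g(x)|<\eta\}\sm\{p_j\},\\
\{z\in Z\sm P_x : |e_x(z)-g(x)|>\eta\}\cup\{p_j\}
\end{gather*}
are open. The first contains $g$, and the second contains $p_j$.

It follows that each set $K_j=S_j\cup\{p_j\}$ is closed. Indeed, every point of $Y\sm K_j$ has a
neighborhood meeting $K_j$ in a finite set, and hence one disjoint from $K_j$. Thus $Z\sm K_j$ satisfies (O1).
It satisfies (O2) because the sets $S_i$ are almost disjoint.

\step{$Z$ is regular at each $g\in Y$.}
Let $O$ be an open set containing $g$. By (O1), there are a finite set $F\sbst X$ and $\varepsilon>0$ such that the set
$$U=\{f\in Y : |f(x)-g(x)|\le\varepsilon\text{ for all }x\in F\}$$
is contained in $O$, and $c\inv[U]\sm O$ is finite. By (iii), the set
$C=c\inv[U]\cup\bigcup_{x\in F}P_x$
is a closed neighborhood of $g$ in $Z$. The set $C\sm O$ is finite and disjoint from $Y$.
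By the previous step, each of its points is omitted by some closed neighborhood of $g$.
Intersecting $C$ with these neighborhoods, we get a closed neighborhood of $g$ contained in $O$.

\step{$Z$ is regular at each $p_j$.}
We use induction on $j$, so we may assume that $Z$ is regular at each point $z_k=z^j_k$.
Let $O$ be an open set containing $p_j$. Put
$$K=\{p_j\}\cup\bigcup\{K_i : p_i\in P_{x_j},\ i\neq j\}.$$
The set $K$ is closed, contains $P_{x_j}$, and has a finite intersection with $S_j$.
Fix $k_0$ such that $z_k\in O\sm K$ for all $k\ge k_0$, and write $Q=\{q_n : n\in\N\}$.
By (c) and (iii), for each $k\ge k_0$ there is a closed neighborhood $N_k\sbst O\sm K$ of $z_k$
such that, for all $z\in N_k$,
\begin{align}
|e_{q_n}(z)-e_{q_n}(z_k)|&<2^{-k}\quad\text{for all }n\le k,\label{near}\\
|e_{x_j}(z)-g_j(x_j)|&>\varepsilon_j.\label{far}
\end{align}
By (i), $N=\{p_j\}\cup\bigcup_{k\ge k_0}N_k$ is a neighborhood of $p_j$, and $N\sbst O$. We show that $N$ is closed.

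Let $z\in\cl{N}\sm N$. Every neighborhood of $z$ meets infinitely many of the sets $N_k$.
For $q\in Q$ the function $e_q$ is continuous on all of $Z$, so (b) and \eqref{near} give $e_q(z)=g_j(q)$.
Thus $c(z)=g_j$, and in particular $e_{x_j}(z)=g_j(x_j)$.
By \eqref{far}, $e_{x_j}$ is not continuous at $z$, and hence $z\in P_{x_j}$.
This proves that $\cl{N}\sbst N\cup P_{x_j}$.

Now assume that $p_i\in\cl{N}\sm N$. Then $p_i\in P_{x_j}$ and $i\neq j$, so $S_i$ is disjoint from all sets $N_k$.
As $P_{x_j}$ is finite, almost all of $S_i$ lies outside $\cl{N}$.
By (i), $(Z\sm\cl{N})\cup\{p_i\}$ is a neighborhood of $p_i$ disjoint from $N$, a contradiction.

\smallskip
We have shown that $Z$ is a regular Lindel\"of $T_1$ space. It is therefore Tychonoff.
\end{proof}

It remains to find a nearly $\gamma$ set of reals which is not a $\gamma$-space.
We work in $P(\N)$, with the topology of the Cantor space.
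Galvin and Miller \cite{GM} force a point into a prescribed open set by making it omit an interval,
and this method is also used in \cite{BSZ}.
We allow instead a whole ring of traces on the interval, and make the
unused parts of the intervals into a new point of the space.

By a \emph{ring} we mean a nonempty family of sets closed under unions and differences.
A \emph{block} is a pair $(I,\cR)$, where $I$ is a finite interval in $\N$ and
$\cR$ is a ring of subsets of $I$ such that the \emph{remainder} $I\sm\bigcup\cR$ is nonempty.
A \emph{rule} is a sequence $\cT$ of blocks $(I_k,\cR_k)$, $k\in\N$, with $\max I_k<\min I_{k+1}$ for all $k$.
The \emph{remainder} of $\cT$ is the union of the remainders of its blocks. It is an infinite set.
A number $m$ is a \emph{cut} of $\cT$ if no $I_k$ contains both $m-1$ and $m$.
A set $x\sbst\N$ \emph{obeys} $\cT$ if $x\cap I_k\in\cR_k$ for almost all $k$.
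The sets obeying $\cT$ form a ring that contains all finite sets,
and each of them is almost disjoint from the remainder of $\cT$.

\begin{thm}\label{construction}
Assume that $\fp=\fc$. There is a nearly $\gamma$ set $X\sbst P(\N)$ such that $C_p(X)$ is not Fr\'echet-Urysohn.
Moreover, $X$ is a ring.
\end{thm}
\begin{proof}
We construct rules $\cT_\alpha=(I^\alpha_k,\cR^\alpha_k)_{k\in\N}$, with remainders $a_\alpha$, for $\alpha<\fc$.
Whenever $\beta<\alpha$, we require:
\begin{enumerate}
\item[(A)] $a_\beta$ obeys $\cT_\alpha$, and $a_\alpha$ obeys $\cT_\beta$.
\item[(B)] For almost all $k$, $\min I^\alpha_k$ is a cut of $\cT_\beta$.
\end{enumerate}
By (A), the sets $a_\alpha$ are pairwise almost disjoint. By (B), applied to the largest index,
any finitely many of the rules have infinitely many common cuts.
Let $X_\alpha$ be the ring of all sets that differ by a finite set from $\bigcup_{\beta\in F}a_\beta$,
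for some finite, possibly empty, $F\sbst\alpha$.

To start, partition $\N$ into infinite sets $a_n$, $n<\w$, and let $\cT_n$ consist of the
blocks $(\{i\},\{\emptyset\})$, $i\in a_n$. Then (A) and (B) hold below $\w$.
For $\w\le\alpha<\fc$, list the infinite subsets of $\N$ as $D_\alpha$.
List also, as $\seq{\cU^\alpha_n}$, all sequences of countable families of open subsets of $P(\N)$,
so that each sequence occurs $\fc$ times.

\step{Step $\alpha\ge\w$.}
Let $D=D_\alpha$ if $D_\alpha$ is almost disjoint from all $a_\beta$, $\beta<\alpha$, and let $D=\N$ otherwise.
In both cases $D\sm x$ is infinite for each $x\in X_\alpha$; in the second case, this is because $\alpha$ is infinite.
If each finite subset of $X_\alpha$ lies in a member of $\cU^\alpha_n$ for every $n$, let $\cU_n=\cU^\alpha_n$ for all $n$.
Otherwise, let $\cU_n=\{P(\N)\}$ for all $n$.

Call a block $(I,\cR)$, with remainder $r$, \emph{admissible} if $r\cap D\neq\emptyset$ and there is
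$U\in\cU_{\min I}$ with
\begin{equation}\label{inside}
\{x\sbst\N : x\cap I\in\cR\}\sbst U.
\end{equation}
For $\beta<\alpha$, say that this block \emph{fits} $\beta$ if:
\begin{enumerate}
\item[(F1)] $a_\beta\cap I\in\cR$;
\item[(F2)] $\min I$ and $\max I+1$ are cuts of $\cT_\beta$;
\item[(F3)] $r\cap I^\beta_l\in\cR^\beta_l$ for all $l$.
\end{enumerate}

\begin{claim}
Let $F\sbst\alpha$ be finite and nonempty. There are admissible blocks $(I,\cR)$, with $\min I$ arbitrarily large,
that fit all $\beta\in F$.
\end{claim}

To prove the claim, take a common cut $m$ of the rules $\cT_\beta$, $\beta\in F$.
By (A), we may take it so large that, for all distinct $\beta,\xi\in F$,
\begin{equation}\label{late}
a_\beta\cap a_\xi\sbst[0,m),\quad\text{and}\quad
a_\xi\cap I^\beta_l\in\cR^\beta_l\ \text{ whenever }\min I^\beta_l\ge m.
\end{equation}
The set
$$S=\Bigl\{t\cup\bigcup_{\xi\in H}\bigl(a_\xi\sm[0,m)\bigr) : t\sbst[0,m),\ H\sbst F\Bigr\}$$
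is a finite subset of $X_\alpha$. Choose $U\in\cU_m$ with $S\sbst U$.
Take a common cut $m'>m$ so large that $U$ contains every set that agrees below $m'$ with a member of $S$,
and that $[m,m')$ meets $D\sm\bigcup_{\xi\in F}a_\xi$. Put
$$I=[m,m'),\qquad \cR=\Bigl\{I\cap\bigcup_{\xi\in H}a_\xi : H\sbst F\Bigr\}.$$
The sets $a_\xi\cap I$, $\xi\in F$, are pairwise disjoint, so $\cR$ is a ring.
The remainder $r=I\sm\bigcup_{\xi\in F}a_\xi$ meets $D$.
If $x\cap I\in\cR$, then $x$ agrees below $m'$ with a member of $S$, and thus $x\in U$.
Hence $(I,\cR)$ is an admissible block.

Let $\beta\in F$. Conditions (F1) and (F2) are clear, and so is (F3) when $I^\beta_l$ is disjoint from $I$.
Otherwise $I^\beta_l\sbst I$, by (F2). Since $I^\beta_l\sm a_\beta=\bigcup\cR^\beta_l$, we have
$$r\cap I^\beta_l=\Bigl(\bigcup\cR^\beta_l\Bigr)\sm\bigcup_{\xi\in F\sm\{\beta\}}\bigl(a_\xi\cap I^\beta_l\bigr).$$
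By \eqref{late}, this set belongs to the ring $\cR^\beta_l$. The claim is proved.

There are only countably many blocks. Consider, for each $\beta<\alpha$, the set of admissible blocks that fit $\beta$,
and for each $m$, the set of admissible blocks with $\min I\ge m$.
By the claim, all finite intersections of these sets are infinite.
As $|\alpha|<\fp$, they have a pseudo-intersection. Thinning it out, we obtain a rule $\cT_\alpha$
all of whose blocks are admissible, such that for each $\beta<\alpha$ almost all of its blocks fit $\beta$.

Fix $\beta<\alpha$. By (F1), $a_\beta$ obeys $\cT_\alpha$, and (F2) gives (B).
By (F2), for almost all $l$ the interval $I^\beta_l$ is either disjoint from all intervals $I^\alpha_k$,
or contained in the interval of a single block of $\cT_\alpha$, which fits $\beta$.
In the first case $a_\alpha\cap I^\beta_l=\emptyset\in\cR^\beta_l$. In the second case
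$a_\alpha\cap I^\beta_l\in\cR^\beta_l$ by (F3). Thus $a_\alpha$ obeys $\cT_\beta$, and the step is complete.
Note that $a_\alpha\cap D$ is infinite.

\step{The set $X$.}
Let $X=\bigcup_{\alpha<\fc}X_\alpha$, let $Q$ be the family of finite subsets of $\N$, and let
$$E_\alpha=\{x\in X : x\text{ does not obey }\cT_\alpha\}.$$
Then $Q$ is a countable dense subset of $X$, disjoint from each $E_\alpha$.
If $x$ differs by a finite set from $\bigcup_{\beta\in F}a_\beta$, where $F$ is finite, then by (A)
it obeys $\cT_\alpha$ for all $\alpha\notin F$. This proves Definition \ref{nearly}(1).

Consider a sequence of countable open $\w$-covers of $X$, and extend their members to open subsets of $P(\N)$.
The resulting sequence $\seq{\cU_n}$ was used at $\fc$ many steps $\alpha$.
For such $\alpha$, let $n_k=\min I^\alpha_k$, and let $U_k\in\cU_{n_k}$ be as in \eqref{inside} for the $k$th block of $\cT_\alpha$.
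Every set obeying $\cT_\alpha$ belongs to almost all $U_k$. This proves Definition \ref{nearly}(2),
and $X$ is nearly $\gamma$.

Finally, for $i\in\N$ let $f_i\in C_p(X)$ be the characteristic function of $\{x\in X : i\in x\}$.
None of these functions is zero. The union of finitely many members of $X$ is never all of $\N$,
and thus $0\in\cl{\{f_i : i\in\N\}}$.
If a sequence of these functions converged to $0$, then the set of indices occurring in it
would be infinite, and almost disjoint from every member of $X$.
This set is $D_\alpha$ for some $\alpha$. But then $D=D_\alpha$ at step $\alpha$, and
$a_\alpha\cap D_\alpha$ is infinite, a contradiction. Thus $C_p(X)$ is not Fr\'echet-Urysohn.
\end{proof}

Theorem \ref{main}(1) follows from Theorems \ref{embed} and \ref{construction}, and
Theorem \ref{main}(2) is contained in Corollary \ref{positive}. This solves Problem \ref{arh}.

\section{Consequences and open problems}

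Under the Continuum Hypothesis, every implication in \eqref{chain} is now accounted for.

\begin{cor}
Assume the Continuum Hypothesis. For spaces $C_p(X)$, where $X$ is a set of reals,
the first implication in \eqref{chain} is the only one that can be reversed.
\end{cor}
\begin{proof}
The first and the last implications were discussed in the introduction.
For the second, use Theorem \ref{main}(1) and the Gerlits-Pytkeev theorem.
For the third, the Continuum Hypothesis gives a set of reals $X$ which is not a $\delta$-space, and such that
$C_p(X)$ has the Pytkeev property \cite{BSZ}. By Proposition \ref{delta}, $C_p(X)$ is not subsequential.
\end{proof}

The example is stable under powers.

\begin{cor}
If $X$ is nearly $\gamma$, then for each $d\ge 1$ the space $C_p(X^d)^\N$ is a dense subspace of a Tychonoff sequential space.
\end{cor}
\begin{proof}
As $C_p(X^d)^\N$ is homeomorphic to $C_p(X^d\times\N)$, it suffices to show that $X^d\times\N$ is nearly $\gamma$.
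Take the dense set $Q^d\times\N$, and the exceptional sets $\bigl(X^d\sm(X\sm E_\alpha)^d\bigr)\times\N$.
They satisfy Definition \ref{nearly}(1). Let $\cU_n$, $n\in\N$, be open $\w$-covers of $X^d\times\N$.
For each $n$, the open sets $V\sbst X$ such that $V^d\times\{0,\dots,n\}$ lies in a member of $\cU_n$
form an $\w$-cover of $X$. Apply Definition \ref{nearly}(2) to these covers.
\end{proof}

By Proposition \ref{delta}, our set $X$ is a $\delta$-space. Thus we also recover the solution in \cite{BSZ} of the
Gerlits-Nagy problem, this time by a subgroup of the Cantor group.

\begin{cor}
Assume that $\fp=\fc$. Some subgroup of the Cantor group is a $\delta$-space but not a $\gamma$-space.
\end{cor}

By Corollary \ref{positive}, no counterexample to Problem \ref{arh} has cardinality smaller than $\fb$.
Theorem \ref{main}(1) is sharp in another sense as well: the sequential space cannot respect the group structure.

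\begin{prop}
If $C_p(X)$ is a topological subgroup of a sequential Hausdorff topological group, then it is Fr\'echet-Urysohn.
\end{prop}
\begin{proof}
The closure $G$ of $C_p(X)$ in the given group is sequential.
Since $\R$ is complete, evaluation at each $x\in X$ extends to a continuous homomorphism $e_x\colon G\to\R$.
Assume that $X$ is not a $\gamma$-space. As $C_p(X)$ has countable tightness, there is a countable open
$\w$-cover $\seq{U_n}$ of $X$ containing no sequence whose $\liminf$ is $X$. The sets
$$A_n=\{h\in G : e_x(h)\ge n+1\text{ for all }x\in X\sm U_n\}$$
are closed and do not contain $0$, whereas $0$ is in the closure of their union.
Thus this union is not sequentially closed, and there are $n_0<n_1<\dots$ and $h_k\in A_{n_k}$ such that
$(h_k)_k$ converges in $G$. For each $x\in X$ the sequence $(e_x(h_k))_k$ is bounded, and hence
$x\in U_{n_k}$ for almost all $k$. This is a contradiction.
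\end{proof}

Our proof of regularity depends on the finiteness condition in Definition \ref{nearly}.
We do not know whether the necessary condition of Proposition \ref{delta} is already sufficient.

\begin{prob}
Let $X$ be a $\delta$-space. Is $C_p(X)$ a subspace of a regular sequential space?
\end{prob}

Some hypothesis beyond ZFC is needed in Theorem \ref{main}(1), but a weaker one may do.

\begin{prob}
Does $\fp=\fb$ imply a negative answer to Problem \ref{arh}?
\end{prob}

\end{document}
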